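\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}

\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Rectilinearization from Weierstrass preparation]
{Rectilinearization of subanalytic sets from Weierstrass preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Hironaka's rectilinearization theorem by a short argument which starts from
the Weierstrass preparation theorem. It assumes no form of resolution of singularities,
flattening or quantifier elimination, and it blows up only nonsingular centers of
codimension two.
\end{abstract}

\maketitle

The purpose of this paper is to give a short, self-contained proof of Hironaka's
rectilinearization theorem \cite{H}. Cutkosky \cite{C2} derives that theorem from local
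monomialization of morphisms. We will only need to monomialize one function at a time,
and we show how to do so in about a page.

\begin{Definition}
Suppose that $x_1,\ldots,x_n$ are analytic coordinates centered at a point $p$ of a real
analytic manifold $X$. An analytic germ $f$ at $p$ is \emph{monomial} in these coordinates
if $f=ux_1^{a_1}\cdots x_n^{a_n}$, where $a_i\in\NN$ and $u$ is an analytic germ with
$u(p)\ne0$.
\end{Definition}

By a local blow up of $X$ we mean the blow up of a closed analytic submanifold of an open
set $U\subset X$, regarded as a map to $X$. The center may be empty, so inclusions of open
sets are local blow ups. We say that we \emph{can arrange} a property if we can choose
successive local blow ups so that it holds after finitely many steps, whichever point of
the fiber is selected at each step. This is made precise in Section~\ref{SecPre}. Our main
tool is the following known form of local resolution, which we prove in
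Section~\ref{SecMon}.

\begin{Theorem}\label{ThmM} (Monomialization of a function)
Suppose that $f$ is a nonzero analytic germ at a point of a real analytic manifold. Then
we can arrange that $f$ is monomial in some coordinates.
\end{Theorem}

Beyond the elementary properties of analytic functions and the continuity of the roots of a
monic polynomial, the paper relies on three textbook facts.
\begin{enumerate}
\item[(W)] If $h\in\RR\{x,z\}$, where $z$ is a single variable, and $h(0,z)$ has order
$d<\infty$, then $h$ is a unit times $z^d+\sum_{k<d}a_k(x)z^k$, with $a_k\in\RR\{x\}$ and
$a_k(0)=0$.
\item[(N)] The ring $\RR\{x\}$ of convergent power series is Noetherian.
\item[(F)] An analytic vector field which does not vanish at $p$ is equal to
$\partial/\partial z$ in some analytic coordinates $(x,z)$ centered at $p$.
\end{enumerate}

The proofs of rectilinearization by Hironaka \cite{H} and Parusi\'nski \cite{P} use
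resolution of singularities and local flattening \cite{HLT}. The proof in \cite{C2} uses
resolution, the monomialization theorem of \cite{C1}, complexification, the vo\^ute
\'etoil\'ee and the Tarski--Seidenberg theorem. Quasianalytic versions, which allow power
substitutions, are due to Rolin and Servi \cite{RS} and to Belotto da Silva and Bierstone
\cite{BB}.

The most elementary earlier route that we know combines the elimination theorem of Denef
and van den Dries \cite{DV} with the local resolution theorem of Bierstone and Milman
(Theorem 4.4 \cite{BM}). It is also the closest to ours, and we shorten both of its halves.

From \cite{DV} we take the plan for eliminating a variable: divide by a dominant
coefficient, found by Noetherianity, and then apply Weierstrass preparation in the fiber.
In \cite{DV} the quotients of coefficients become new variables, and Tarski's theorem
produces a formula involving a division symbol. To obtain rectilinearization, the divisions
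must then be removed by resolution. We blow up first, so that we only divide by a monomial
(Theorem \ref{ThmDiv}, which amounts to the hypersurface case of local flattening). We also
replace semianalytic sets by sets satisfying a connectedness condition. Tarski's theorem
then gives way to the familiar argument on continuity of roots which underlies cylindrical
decomposition (\L ojasiewicz \cite{L}, Collins \cite{Co}).

Our proof of Theorem \ref{ThmM} begins, as in \cite{BM}, with a Tschirnhaus transformation
and induction on the dimension. We then principalize the terms of the polynomial and
measure order along a logarithmic vector field. This idea is taken from Belotto da Silva
\cite{B} and from \cite{BB}, which build on work of Cutkosky; see also \cite{ATW}. The
simplification is to use the one vector field $z\,\partial/\partial z$, for which every
term is an eigenfunction. This shows both that the order drops and that the factor which
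has been divided out does not disturb the next step. No record of exceptional divisors is
carried through the induction, which is on the dimension and the order alone. Other
elementary forms of local resolution are given by Sussmann \cite{S} and Greenblatt
\cite{Gr}.

Here is the theorem to be proved. It is Theorem 7.1 \cite{H} and the main theorem of
\cite{C2}, with the centers specified.

\begin{Theorem}\label{ThmRintro} (Rectilinearization)
Suppose that $A$ is a subanalytic subset of an $n$-dimensional real analytic manifold $X$,
and that $p\in X$. Then there are finitely many analytic maps
$\pi_\alpha:V_\alpha\rightarrow X$ with the following properties.
\begin{enumerate}
\item[1)] Each $\pi_\alpha$ is a finite composition of local blow ups whose centers are
empty or nonsingular of codimension two, and it restricts to an open embedding on a dense
open subset of $V_\alpha$.
\item[2)] For suitable compact neighborhoods $K_\alpha$ in $V_\alpha$, the set
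$\bigcup_\alpha\pi_\alpha(K_\alpha)$ is a compact neighborhood of $p$.
\item[3)] For each $\alpha$ there is an analytic isomorphism $V_\alpha\cong\RR^n$ which
takes $\pi_\alpha^{-1}(A)$ to a union of quadrants.
\end{enumerate}
\end{Theorem}

A quadrant of $\RR^n$ is a product of $n$ sets, each of which is $(-\infty,0)$, $\{0\}$ or
$(0,\infty)$. The definition of a subanalytic set is recalled in Section \ref{SecSub}.

\section{Subanalytic sets and tame sets}\label{SecSub}

All spaces are Hausdorff, and analytic means real analytic. Following \cite{H} and
\cite{C2}, we call $A\subset X$ \emph{subanalytic} if each point of $X$ has an open
neighborhood $U$ such that $A\cap U$ is a finite Boolean combination of images of proper
analytic maps $g:Y\rightarrow U$. The analytic spaces $Y$ may be singular. We use nothing
about subanalytic sets beyond this definition.

\begin{Definition}
Suppose that $F$ is a finite set of analytic functions on a manifold $M$. A subset $C$ of
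$M$ is \emph{$F$-uniform} if it is connected and each $f\in F$ vanishes either everywhere
or nowhere on $C$. We say that $F$ \emph{controls} $S\subset M$ if every $F$-uniform set is
contained in $S$ or disjoint from $S$. A set is \emph{tame} in $M$ if some $F$ controls it.
\end{Definition}

Three properties follow directly from the definition.
\begin{enumerate}
\item[(T1)] The sets $\{f=0\}$ and $\{f>0\}$ are controlled by $\{f\}$. If $F$ controls $S$
and $G$ controls $T$, then $F\cup G$ controls every Boolean combination of $S$ and $T$.
\item[(T2)] If $F$ controls $S$ and $\varphi:M'\rightarrow M$ is analytic, then the
functions $f\circ\varphi$ with $f\in F$ control $\varphi^{-1}(S)$.
\item[(T3)] Control is preserved if we delete the zero function from $F$, or replace a
product of analytic functions by its factors.
\end{enumerate}

\begin{Theorem}\label{ThmProj}
Suppose that $W$ is a manifold and that $S\subset W\times\RR$ is controlled by
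$F=F_0\cup\{P_1,\ldots,P_r\}$, where $F_0$ consists of analytic functions on $W$ and the
$P_i(w,z)$ are monic polynomials in $z$ with coefficients analytic on $W$. Then the
projection of $S$ is tame in $W$.
\end{Theorem}

\begin{proof}
Let $P=P_1\cdots P_r$, of degree $d$, and write $P_w=P(w,\cdot)$. Multiplication by the
derivative $P_w'$ on $\CC[z]/(P_w)$ has rank $d-\deg\gcd(P_w,P_w')$, which is the number of
distinct complex roots of $P_w$. Its matrix in the basis $1,z,\ldots,z^{d-1}$ is analytic
in $w$. Let $G$ consist of $F_0$ and all minors of this matrix. We show that $G$ controls
the projection of $S$.

Let $C\subset W$ be $G$-uniform. The number of distinct roots of $P_w$ is then constant on
$C$. Given $w_0\in C$, take disjoint discs of the same small radius centered at the roots
of $P_{w_0}$. For $w\in C$ near $w_0$, the polynomials $P_i(w,\cdot)$ and $P_i(w_0,\cdot)$
have equally many roots in each disc, counted with multiplicity. So each disc contains at
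least one root of $P_w$, hence exactly one, and the same $P_i$ vanish at this root as at
the center. Since conjugation permutes the discs and the roots, this root is real if and
only if the center is real.

As $C$ is connected, the real roots of $P_w$ are therefore given by continuous functions
$\xi_1<\cdots<\xi_s$ on $C$, and each $P_i$ vanishes everywhere or nowhere on the graph of
each $\xi_k$. Put $\xi_0=-\infty$ and $\xi_{s+1}=+\infty$. The $s$ graphs and the $s+1$
bands $\{\xi_k<z<\xi_{k+1}\}$ partition $C\times\RR$ into $F$-uniform sets, each of which
projects onto $C$. If one of them lies in $S$, then $C$ lies in the projection of $S$.
Otherwise they are all disjoint from $S$, and $C$ is disjoint from the projection.
\end{proof}

Let $Q_m=[-1,1]^m$ and $\Omega_m=(-2,2)^m$.

\begin{Definition}\label{DefShadow}
A set $B\subset X$ is an \emph{$m$-shadow} at $p$ if, for some open neighborhood $U$ of
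$p$, the set $B\cap U$ is the projection of a set $S\subset U\times Q_m$ which is tame in
$U\times\Omega_m$. A \emph{shadow} is an $m$-shadow for some $m\ge 0$.
\end{Definition}

Thus a $0$-shadow is a set which is tame in a neighborhood of $p$. By (T2), we may shrink
$U$, and the inverse image of an $m$-shadow at $p$ under an analytic map is an $m$-shadow
at every point over $p$. By (T1), a finite union of $m$-shadows is an $m$-shadow.

\begin{Theorem}\label{ThmSh}
Suppose that $A\subset X$ is subanalytic and $p\in X$. Then $A$ agrees near $p$ with a
Boolean combination of finitely many shadows at $p$.
\end{Theorem}

\begin{proof}
It suffices to treat $A=g(Y)$, where $g:Y\rightarrow U$ is proper and $U$ is a coordinate
neighborhood of $p$, regarded as an open subset of $\RR^n$. Each $b\in g^{-1}(p)$ has an
open neighborhood in $Y$ which can be identified with a set
$\{h_1=\cdots=h_r=0\}\subset\Omega_m$, for some $m$, in such a way that $b=0$, the $h_i$
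are analytic on $\Omega_m$, and $g$ extends to an analytic map
$\tilde g:\Omega_m\rightarrow\RR^n$. Let $N_b$ be the part of this neighborhood lying in
$Q_m$. Then $g(N_b)$ is a shadow, being the projection of the tame set
$$
\{(x,y)\in U\times Q_m\mid h_1(y)=\cdots=h_r(y)=0,\ x=\tilde g(y)\}.
$$
The interiors of finitely many $N_b$ cover the compact set $g^{-1}(p)$. Since $g$ is a
closed map, they cover $g^{-1}(U')$ for some neighborhood $U'$ of $p$. On $U'$, the set
$g(Y)$ agrees with the union of the corresponding $g(N_b)$.
\end{proof}

\section{Preliminaries on local blow ups}\label{SecPre}

Let $x_1,\ldots,x_n$ be coordinates centered at $p$ on an open set $U\subset X$, and let
$i\ne j$. The blow up of $\{x_i=x_j=0\}$ is the projection
$$
\sigma:X'=\{(x,[s:t])\in U\times\mathbb P^1(\RR)\mid x_it=x_js\}\rightarrow U.
$$
It is proper and surjective, and it is an open embedding on a dense open subset of the
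manifold $X'$. Let $p'\in\sigma^{-1}(p)$. After interchanging $i$ and $j$ if necessary, we
have near $p'$
\begin{equation}\label{eqChart}
x_j=x_iw,
\end{equation}
where $w-w(p')$ and the $x_k$ with $k\neq j$ are coordinates centered at $p'$.

A \emph{step} at $(X,p)$ has two parts. We choose $U$, the coordinates and the indices
$i,j$. An opponent then chooses $p'\in\sigma^{-1}(p)$. The pair $(X,p)$ is replaced by
$(X',p')$, and all functions and sets are replaced by their inverse images, without change
of notation. We \emph{can arrange} a property if we have a strategy which makes it hold
after finitely many steps (possibly none), whatever the opponent does. This is a version of
Hironaka's game, as in \cite{BB}. Strategies can be played one after another. Nonzero germs
remain nonzero under a step, identities and divisibility relations persist, and $m$-shadows
remain $m$-shadows.

The first assertion of the next theorem is well known; compare Goward \cite{G}.

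\begin{Theorem}\label{ThmOrd}
Suppose that $t_1,\ldots,t_r$ are monomial in the coordinates $x_1,\ldots,x_n$. Then we can
arrange that they are monomial in common coordinates and totally ordered by divisibility.

Suppose also that $\delta$ is a germ of an analytic vector field such that $x_i$ divides
$\delta x_i$ whenever $x_i$ divides $t_1\cdots t_r$. Then $\delta$ lifts to a germ of an
analytic vector field at every step used.
\end{Theorem}

\begin{proof}
Call a coordinate active if it divides $t_1\cdots t_r$. We only use steps in which $x_i$
and $x_j$ are both active. In the chart (\ref{eqChart}) the $t_k$ remain monomial. The
active coordinates are the old ones other than $x_j$, together with $w$ if $w(p')=0$. The
formula
$$
\delta w=w\left(\frac{\delta x_j}{x_j}-\frac{\delta x_i}{x_i}\right)
$$
shows that $\delta$ lifts analytically and again satisfies the hypothesis.

Since divisibility persists, it suffices to make one pair $t_k,t_l$ comparable. Write
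$t_k/t_l$ as a unit times $x^\gamma$, with $\gamma\in\ZZ^n$. We are done unless the largest
entry $\gamma_i$ is positive and the smallest entry $\gamma_j$ is negative. In that case
blow up $\{x_i=x_j=0\}$. The other entries of $\gamma$ are unchanged, and the pair
$(\gamma_i,\gamma_j)$ becomes, up to order, one of
$$
(\gamma_i+\gamma_j,\ \gamma_j),\qquad(\gamma_i,\ \gamma_i+\gamma_j),\qquad
(\gamma_i+\gamma_j,\ 0).
$$
Both $\gamma_i+\gamma_j$ and $0$ lie strictly between $\gamma_j$ and $\gamma_i$. So either
$\max\gamma-\min\gamma$ decreases, or it is unchanged and fewer entries are equal to
$\max\gamma$ or $\min\gamma$. Hence the process stops.
\end{proof}

\section{Monomialization of a function}\label{SecMon}

The coordinates are prime elements of $\RR\{x\}$, so every factor of a monomial germ is
monomial. Applied to a product, Theorem \ref{ThmM} therefore makes finitely many nonzero
germs monomial in common coordinates.

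\begin{proof}[Proof of Theorem \ref{ThmM}]
We use induction on $n=\dim X$, the case $n\le1$ being trivial. In suitable coordinates
$(x,z)=(x_1,\ldots,x_{n-1},z)$ centered at $p$ we can write
\begin{equation}\label{eqForm}
f=c(x)\,h(x,z),\qquad \operatorname{ord}h(0,z)=d<\infty.
\end{equation}
Indeed, we may take $c=1$ and any $z$-axis on which the germ $f$ is not zero. We prove the
theorem for all nonzero germs of the form (\ref{eqForm}) by a second induction, on $d$.

The product of a step in the variables $x$ with the $z$-axis is a step on $X$ which leaves
$z$ unchanged. So by induction on $n$ we can make finitely many nonzero germs in
$\RR\{x\}$ monomial without changing $z$. If $d=0$ then $h$ is a unit, and it suffices to
do this for $c$.

Suppose that $d\ge1$. Apply (W) to $h$, and take $z+a_{d-1}(x)/d$ as the new coordinate
$z$. This removes the term of degree $d-1$. Omitting the terms which are zero, we obtain
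$$
f=u\sum_{k\in I}t_k,\qquad t_k=b_k(x)z^k,\qquad
I\subset\{0,\ldots,d\}\setminus\{d-1\},
$$
where $u$ is a unit and $b_k\ne0$. In particular $|I|\le d$. Make all the $b_k$ monomial.
The $t_k$ are then monomial, and the vector field $\delta=z\,\partial/\partial z$ satisfies
\begin{equation}\label{eqEigen}
\delta t_k=k\,t_k\qquad(k\in I).
\end{equation}
By Theorem \ref{ThmOrd} we can arrange that one of the monomial germs $t_k$, say $t_l$,
divides all the others. The field $\delta$ lifts, and (\ref{eqEigen}) holds for the lift.
Now
$$
f=u\,t_l\,g,\qquad\mbox{where }g=\sum_{k\in I}t_k/t_l .
$$
We have $\delta(t_k/t_l)=(k-l)\,t_k/t_l$, and the term of $g$ with $k=l$ is $1$. Hence
$$
\Bigl(\prod_{k\in I\setminus\{l\}}\bigl(\delta-(k-l)\bigr)\Bigr)g
=\prod_{k\in I\setminus\{l\}}(l-k)\neq0 .
$$
The operator on the left is a polynomial in $\delta$ with constant coefficients, of degree
$|I|-1<d$. Thus $(\delta^eg)(p)\ne0$ for some $e$ with $0\le e<d$.

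If $g(p)\ne0$, then $f$ is monomial. Otherwise $e\ge1$, so $\delta$ does not vanish at $p$.
By (F) there are new coordinates $(x,z)$ in which $\delta=\partial/\partial z$. In these
coordinates $g(0,z)$ has order at most $e$, and (\ref{eqEigen}) gives
$t_l(x,z)=\exp(lz)\,t_l(x,0)$. Therefore
$$
f=t_l(x,0)\cdot\bigl(\exp(lz)\,u\,g\bigr)
$$
is of the form (\ref{eqForm}) with a smaller value of $d$.
\end{proof}

\section{Rectilinearization}\label{SecRect}

We first show that every shadow can be made tame, and then deduce the main theorem. A step
$\sigma$ acts on functions and sets in $X\times\Omega_m$ by inverse image under
$\sigma\times\mathrm{id}$.

\begin{Theorem}\label{ThmDiv}
Suppose that $U$ is a connected open neighborhood of $p$, and that $f_1,\ldots,f_r$ are
analytic functions on $U\times\Omega_m$, none identically zero. Then we can arrange that,
for some coordinate cube $U'$ centered at $p$,
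$$
f_k(x,y)=x^{a_k}g_k(x,y)\qquad(1\le k\le r),
$$
where $a_k\in\NN^n$, the function $g_k$ is analytic on $U'\times\Omega_m$, and
$g_k(0,\cdot)$ is not identically zero.
\end{Theorem}

\begin{proof}
For each $k$, the germs at $p$ of the functions $f_k(\cdot,y)$, $y\in\Omega_m$, generate a
nonzero ideal. By (N), finitely many of these germs, all nonzero, generate it. By Theorems
\ref{ThmM} and \ref{ThmOrd}, we can arrange that the chosen germs, for all $k$ together,
are monomial in common coordinates $x$ and totally ordered by divisibility. Then for each
$k$ there are $y_k\in\Omega_m$ and $a_k=(a_{k1},\ldots,a_{kn})$ such that the germ
$f_k(\cdot,y_k)$ is a unit times $x^{a_k}$, and $x^{a_k}$ divides the germ $f_k(\cdot,y)$
for every $y$.

Let $U'=\{|x_i|<\varepsilon\mbox{ for all }i\}$ be a cube over which the $f_k$ are defined.
For fixed $y$ and $0\le\nu<a_{ki}$, the function $\partial^\nu f_k/\partial x_i^\nu$
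vanishes on $\{x_i=0\}$ near $x=0$, and hence on all of the connected manifold
$U'\cap\{x_i=0\}$. Since this holds for every $y$, the quotient $g_k=f_k/x^{a_k}$ is
analytic on $U'\times\Omega_m$. Finally, $g_k(0,y_k)\ne0$.
\end{proof}

\begin{Theorem}\label{ThmElim}
Suppose that $B$ is an $m$-shadow at $p$, with $m\ge1$. Then we can arrange that $B$ is an
$(m-1)$-shadow at $p$.
\end{Theorem}

\begin{proof}
Take $U$ and $S$ as in Definition \ref{DefShadow}, with $U$ connected. By Theorem
\ref{ThmDiv}, (T2) and (T3), we can arrange that $U$ is a coordinate cube and that $S$ is
controlled by $x_1,\ldots,x_n$ and functions $g_1,\ldots,g_r$ such that no $g_k(0,\cdot)$
is identically zero. No further steps will be needed.

Let $b\in Q_m$. Since $\Omega_m$ is connected, the germ of $\prod_kg_k(0,\cdot)$ at $b$ is
nonzero. Choose affine coordinates $(v,z)=(v_1,\ldots,v_{m-1},z)$ on $\RR^m$, centered at
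$b$, such that this germ is nonzero on the $z$-axis. By (W), near $(p,b)$ we have
$g_k=u_kP_k$, where $u_k$ vanishes nowhere and $P_k$ is a monic polynomial in $z$ with
coefficients analytic in $(x,v)$. After rescaling $(v,z)$, these factorizations hold for
$(x,v)\in W=U_b\times\Omega_{m-1}$ and $|z|<2$, where $U_b\subset U$ is an open
neighborhood of $p$. Let
$$
D_b=\{|v_1|\le1,\ldots,|v_{m-1}|\le1,\ |z|\le1\},\qquad S_b=S\cap(U_b\times D_b).
$$

As a subset of $W\times\RR$, the set $S_b$ is controlled by the functions $x_i$,
$v_j\pm1$, $z\pm1$ and $P_k$. Indeed, a set which is uniform for these functions is either
disjoint from $U_b\times D_b$ or contained in it. In the second case it is uniform for the
$x_i$ and the $g_k$, so it is contained in $S$ or disjoint from $S$.

By Theorem \ref{ThmProj}, the projection of $S_b$ to $W$ is tame. This projection lies in
$U_b\times Q_{m-1}$, so the image $B_b$ of $S_b$ in $X$ is an $(m-1)$-shadow at $p$.
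Finitely many of the neighborhoods $D_b$ cover $Q_m$, and $B$ agrees near $p$ with the
union of the corresponding sets $B_b$.
\end{proof}

\begin{Theorem}\label{ThmQuad}
Suppose that $A\subset X$ is subanalytic and $p\in X$. Then we can arrange that $p$ has an
open neighborhood $V$ with an analytic isomorphism $V\cong\RR^n$ taking $A\cap V$ to a
union of quadrants.
\end{Theorem}

\begin{proof}
By Theorem \ref{ThmSh}, $A$ is near $p$ a Boolean combination of finitely many shadows.
Applying Theorem \ref{ThmElim} repeatedly to each of them in turn, we can arrange that they
are all $0$-shadows. By (T1) and (T3), $A$ is then controlled near $p$ by a finite set $F$
of functions with nonzero germs at $p$. By Theorem \ref{ThmM} we can arrange that, on a
cube $V=\{|x_i|<\varepsilon\mbox{ for all }i\}$, each $f\in F$ is a monomial in $x$ times a
nowhere vanishing function. The intersection of any quadrant with $V$ is $F$-uniform, so
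$A\cap V$ is a union of such intersections. The map with components
$x_i/(\varepsilon^2-x_i^2)$ is an analytic isomorphism $V\rightarrow\RR^n$ which preserves
the sign of each coordinate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRintro}]
Call $(X,A,p)$ \emph{good} if the conclusion of the theorem holds for it. Let
$\sigma:X'\rightarrow U$ be the blow up chosen in a step at $p$. We claim that if
$(X',\sigma^{-1}(A),q)$ is good for every $q\in\sigma^{-1}(p)$, then $(X,A,p)$ is good.

For each $q$, take maps $\pi_{q\alpha}$ and compact neighborhoods $K_{q\alpha}$ as in the
theorem, and let $N_q=\bigcup_\alpha\pi_{q\alpha}(K_{q\alpha})$. The interiors of finitely
many $N_q$ cover the compact fiber $\sigma^{-1}(p)$. Since $\sigma:X'\rightarrow U$ is
closed and surjective, the union of the corresponding sets $\sigma(N_q)$ is a compact
neighborhood of $p$. Thus the maps $\sigma\pi_{q\alpha}$, for these $q$, satisfy 2) and 3).
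If $\sigma$ and $\pi_{q\alpha}$ are open embeddings on the dense open sets $D$ and $D'$
respectively, then $\sigma\pi_{q\alpha}$ is an open embedding on the dense open set
$D'\cap\pi_{q\alpha}^{-1}(D)$. This gives 1) and proves the claim.

Suppose now that $(X,A,p)$ is not good. By the claim, the opponent can choose at every step
a point at which the new triple is not good. Play the strategy of Theorem \ref{ThmQuad}
against this opponent. After finitely many steps we reach a triple which is not good, but
whose point has a neighborhood $V$ as in Theorem \ref{ThmQuad}. The inclusion of $V$,
together with any compact neighborhood of the point in $V$, shows that this triple is good.
This contradiction proves the theorem.
\end{proof}

\end{document}
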